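# Circle Actions on Loop Grassmannians and Langlands Duality

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this paper we give a short proof of the geometric Satake equivalence. Let $G$ be a connected complex reductive group and $\Bbbk$ any field of characteristic zero. We show that global cohomology is a tensor equivalence from the equivariant perverse $\Bbbk$-sheaves on the loop Grassmannian of $G$, under convolution, to the representations of the split dual group $\check G$ over $\Bbbk$ (Theorem 5.1).

The theorem is due to Ginzburg [G1] and to Mirković and Vilonen [MV1, MV2], following Lusztig [Lu]. For other proofs and accounts see [BD, R, Z1, Z2, BR, FS]. All the proofs we know construct a commutativity constraint, obtain a group from the Tannakian formalism, and then identify that group. We take none of these steps, and let the Lie algebra of $\check G$ act directly. First, in sections 3 and 4, a circle action gives the cohomology a weight grading and a Lefschetz operator $e$, and shows that $e$ kills only one line of weight vectors for each simple sheaf. Secondly, in section 5, we deduce from this last fact both the Chevalley relations and irreducibility, by linear algebra. Commutativity and rigidity are consequences. Thus we need no fusion, no hyperbolic localization theorem, no reduction to small rank and no reconstruction of a root datum.

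The closest earlier work is [G1] and [V]. From [G1] we take the compact loop group, the filtered equivariant cohomology, and the idea that a Chern class should be the principal nilpotent. The proof there is Tannakian and depends on [Lu]. Vasserot [V] constructs Chevalley generators as Lefschetz operators for Levi subgroups. He assumes the weight functors of [MV1] and checks the relations case by case in rank two, and he does not treat irreducibility. Other borrowed arguments are credited where they occur. What we believe to be new is the use of Theorem 4.1c as the starting point, and the derivation of the relations from it through Lemma 5.2.

Apart from the formalism of perverse sheaves and highest weight theory, we use three things without proof:

- the standard decompositions (2.1) of the loop group;
- the localization theorem for a circle;
- once, in Proposition 3.4, the purity of intersection cohomology.

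Purity takes the place of the parity vanishing theorem used in [MV2, R, BR]. The method is confined to characteristic zero, which is the generality of the theorem in [MV1]. It does not give the extension to coefficient rings in [MV2]. The appendix, which the proof does not use, compares our constructions with those of [MV1].

## 2. The Convolution Product

Put $\mathcal O=\mathbb C[[t]]$, $\mathcal K=\mathbb C((t))$ and $\mathcal G=G(\mathcal K)/G(\mathcal O)$. Fix a Borel subgroup with unipotent radical $N$ and maximal torus $T$. Let $W$ be the Weyl group, $\alpha_i$ and $\alpha_i^\vee$ the simple roots and coroots, and $2\rho$ the sum of the positive roots. For coweights in $\Lambda=X_*(T)$ we write $\nu\le\lambda$ if $\lambda-\nu$ is a sum of simple coroots, and we put
$$\deg\nu=\langle 2\rho,\nu\rangle ,$$
so that $\deg\alpha_i^\vee=2$. Each $\nu\in\Lambda$ defines a loop $t^\nu$, and so a point of $\mathcal G$. Choose a maximal compact subgroup $G_c\subset G$ containing that of $T$. Let $\Omega$ be the group of loops $\gamma\in G(\mathbb C[t,t^{-1}])$ with $\gamma(S^1)\subset G_c$ and $\gamma(1)=1$.

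**(2.1)** We recall the following facts; see [PS, ch. 8] and [Z1].

a) The $G(\mathcal O)$-orbits on $\mathcal G$ are the $\mathcal G_\lambda=G(\mathcal O)t^\lambda$ with $\lambda$ dominant. The orbit $\mathcal G_\lambda$ has dimension $\deg\lambda$ and is an affine space bundle over a partial flag variety. Its closure $X_\lambda$ is projective and is the union of the $\mathcal G_\mu$ with $\mu\le\lambda$.

b) $\mathcal G$ is the disjoint union of the orbits $S_\nu=N(\mathcal K)t^\nu$. If $\theta\in\Lambda$ is regular dominant and $x\in S_\nu$, then $\theta(s)x\to t^\nu$ as $s\to0$. In particular the fixed points of $\theta$ are the $t^\nu$.

c) The natural map $\Omega\to\mathcal G$ is a homeomorphism.

By a), if $t^\nu\in X_\lambda$ then
$$w\nu\le\lambda\ \text{ for all } w\in W,\qquad |\deg\nu|\le\deg\lambda,\qquad \deg\nu\equiv\deg\lambda \pmod 2. \tag{2.2}$$

We next choose a circle action adapted to the function $\deg$. Fix $\lambda$ and a large integer $r$. To a point $gG(\mathcal O)$ of $X_\lambda$ attach the subspace $\operatorname{Ad}(g)\mathfrak g_{\mathcal O}/t^r\mathfrak g_{\mathcal O}$ of $t^{-r}\mathfrak g_{\mathcal O}/t^r\mathfrak g_{\mathcal O}$. Its Plücker coordinates give a morphism
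$$X_\lambda\to\mathbb P(E),\qquad E=\textstyle\bigwedge^{r\dim\mathfrak g}\,(t^{-r}\mathfrak g_{\mathcal O}/t^r\mathfrak g_{\mathcal O}).$$
This morphism is injective. Indeed, by (2.1a) two points with the same lattice differ by $t^\zeta$ with $\zeta$ central. If both lie in $X_\lambda$, then $\zeta$ also lies in the coroot lattice, and so vanishes. We regard $X_\lambda$ as a closed subset of $\mathbb P(E)$.

The lattice of $t^\nu$ is $\mathfrak t_{\mathcal O}\oplus\bigoplus_\alpha t^{\langle\alpha,\nu\rangle}(\mathfrak g_\alpha)_{\mathcal O}$, where $\alpha$ runs over all roots. Hence $T$ acts on its Plücker line with weight $-\sum_\alpha\langle\alpha,\nu\rangle\alpha$. The $W$-invariant form $(\mu,\nu)=\sum_\alpha\langle\alpha,\mu\rangle\langle\alpha,\nu\rangle$ is positive definite modulo the central coweights, on which $\deg$ vanishes. So there are $\theta\in\Lambda$ and an integer $a>0$ with
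$$(\theta,\nu)=a\deg\nu\quad\text{for all }\nu\in\Lambda .$$
Since $(\theta,\alpha_i^\vee)>0$, the coweight $\theta$ is regular dominant. For $j\in\mathbb Q$ let $E_j\subset E$ be the subspace where $\theta(s)$ acts by $s^{-aj}$. Then
$$t^\nu\in\mathbb P(E_{\deg\nu})\quad\text{for all } t^\nu\in X_\lambda. \tag{2.3}$$

All our dimension estimates come from the following form of the hyperplane argument of [MV1].

**Lemma 2.4.** *Let $Z\subset X_\lambda$ be a non-empty closed $\theta$-stable subvariety. If $l\le\deg\nu\le n$ for all $t^\nu\in Z$, then $\dim Z\le (n-l)/2$.*

*Proof.* Every such $Z$ has a fixed point, and we use induction on the number of them. We may assume that $n$ is the largest degree that occurs. Choose a linear form on $E_n$ that vanishes at none of the finitely many fixed points of degree $n$, and extend it by zero on the other $E_j$. It cuts out a $\theta$-stable hyperplane section $Z'\subset Z$, whose fixed points have degree at most $n-2$ by (2.2). If $Z'$ is empty, then $Z$ is finite. Otherwise $\dim Z\le\dim Z'+1\le(n-l)/2$. ∎

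Let $\mathrm P$ be the category of $G(\mathcal O)$-equivariant perverse $\Bbbk$-sheaves on $\mathcal G$ supported on finitely many orbits. We use the classical topology and the conventions of [BBD]. The intersection cohomology sheaf of $X_\lambda$ is denoted by $\mathcal V_\lambda$. Convolution is defined by the diagram
$$\mathcal G\times\mathcal G\xleftarrow{\ p\ }G(\mathcal K)\times\mathcal G\xrightarrow{\ q\ }G(\mathcal K)\times_{G(\mathcal O)}\mathcal G\xrightarrow{\ m\ }\mathcal G ,$$
in which $p$ and $q$ are the quotient maps and $m$ is the action. One puts $A_1*A_2=Rm_*\tilde A$, where $\tilde A$ is the descent of $p^*(A_1\boxtimes A_2)$ along $q$. The unit is $\mathcal V_0$, and the same construction with three factors gives the associativity constraint.

**Proposition 2.5.** *If $A_1,A_2\in\mathrm P$, then $A_1*A_2\in\mathrm P$.*

*Proof.* Consider the stratum of the pairs $[g,x]$ with $gG(\mathcal O)\in\mathcal G_\lambda$ and $x\in\mathcal G_\mu$. On it, $\tilde A$ lives in degrees $\le-\deg\lambda-\deg\mu$. The first projection embeds the intersection of its closure with $m^{-1}(t^\nu)$ as a closed $\theta$-stable subvariety of $X_\lambda$. If $t^\kappa$ lies in this subvariety, then $t^{\nu-\kappa}\in X_\mu$, so
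$$-\deg\lambda\le\deg\kappa\le\deg\nu+\deg\mu .$$
By Lemma 2.4 the subvariety has dimension at most $(\deg\lambda+\deg\mu+\deg\nu)/2$. Hence the stalk of $A_1*A_2$ at $t^\nu$ lives in degrees $\le\deg\nu$. For $\nu$ antidominant, $\deg\nu$ is minus the dimension of the orbit of $t^\nu$, so this is the support condition. The cosupport condition follows because convolution commutes with Verdier duality. ∎

Write $\mathbb H^*(A)=H^*(\mathcal G,A)$. By (2.1c) the map $p$ has the continuous section $(\gamma,x)\mapsto(\gamma,x)$, $\gamma\in\Omega$. Composing it with $q$ gives a homeomorphism
$$\Omega\times\Omega\ \cong\ G(\mathcal K)\times_{G(\mathcal O)}\mathcal G, \tag{2.6}$$
under which $\tilde A$ becomes $A_1\boxtimes A_2$ and $m$ becomes the multiplication of $\Omega$. These identifications are $G_c$-equivariant, for the conjugation action on $\Omega$. The Künneth formula now gives
$$\mathbb H^*(A_1)\otimes\mathbb H^*(A_2)\ \cong\ \mathbb H^*(A_1*A_2). \tag{2.7}$$
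The threefold convolution space is identified with $\Omega^3$ in the same way, so (2.7) respects associativity. Thus $\mathbb H^*$ is a monoidal functor.

## 3. Semisimplicity

In this section $X=X_\lambda\subset\mathbb P(E)$, $A=\mathcal V_\lambda$ and $d=\deg\lambda$. We begin with an elementary case of the contraction principle of [Sp, Br].

**Lemma 3.1.** *Let $\mathbb C^*$ act linearly on $E$, preserving each $G(\mathcal O)$-orbit in $X$. Let $E=E'\oplus E''$ be an invariant decomposition such that the weights of $E'$ are all smaller, or all larger, than those of $E''$. Then restriction gives an isomorphism*
$$H^*(X-\mathbb P(E''),A)\ \cong\ H^*(X\cap\mathbb P(E'),A).$$

*Proof.* Choose a Hermitian norm for which the weight spaces are orthogonal. The function $\psi[x'+x'']=\|x''\|/\|x'\|$ is a proper map $X-\mathbb P(E'')\to[0,\infty)$ with zero set $X\cap\mathbb P(E')$. Away from that set, $\psi$ is strictly monotone on each $\mathbb R_{>0}$-orbit and takes every positive value. So over $(0,\infty)$ it is the projection $\psi^{-1}(1)\times(0,\infty)\to(0,\infty)$. The cohomology sheaves of $A$ are constant along the second factor, so there $A$ is pulled back from the first [KS, 2.7.8]. Hence $R\psi_*A$ is constant on $(0,\infty)$, and its cohomology on $[0,\infty)$ equals its stalk at $0$. ∎

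For $n\equiv d\pmod 2$ put
$$Y_n=X\cap\mathbb P(E_{\le n}),\qquad Z_n=X\cap\mathbb P(E_{\ge n}).$$
The highest and lowest non-zero components of a point of $X$ are its limits under $\theta$, and so are fixed points. By (2.2) and (2.3) it follows that $X\cap\mathbb P(E_{>n})=Z_{n+2}$ and $X\cap\mathbb P(E_{<n})=Y_{n-2}$. The next result says that both $Y_n$ and $Z_{-n}$ behave as $n$-skeleta for $A$, in the spirit of [MV1, Remark 4.9].

**Proposition 3.2.** *We have $H^k(X,A)=0$ for $k\not\equiv d\pmod 2$. Let $n\equiv d \pmod 2$, and let $Y$ be $Y_n$ or $Z_{-n}$. Then $H^k(Y,A)=0$ for $k>n$, and $H^k(X,A)\to H^k(Y,A)$ is bijective for $k\le n$.*

*Proof.* Lemma 2.4 gives $\dim(Y\cap X_\mu)\le(n+\deg\mu)/2$, and on $\mathcal G_\mu$ the complex $A$ lives in degrees $\le-\deg\mu$. Hence $H^k(Y,A)=0$ for $k>n$.

Take $Y=Y_n$; the other case is symmetric. Lemma 3.1 gives an exact sequence
$$H^k_{Z_{n+2}}(X,A)\to H^k(X,A)\to H^k(Y_n,A)\to H^{k+1}_{Z_{n+2}}(X,A). \tag{3.3}$$
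As $A$ is self-dual, the first group is dual to $H^{-k}(Z_{n+2},A)$. By what we have just proved, it vanishes for $k<n+2$. So the middle map is bijective for $k\le n$, and $H^{n+1}(X,A)=0$. ∎

We now use purity, in the manner of [G2]. The statement we need is the following [Sa, §4]. With rational coefficients, the intersection cohomology sheaf $A$ of an irreducible projective variety $X$ of dimension $d$ underlies a pure Hodge module of weight $d$. Consequently, for $Z\subset X$ Zariski closed, the groups $H^k(Z,A)$, $H^k_Z(X,A)$ and $H^k(X-Z,A)$ carry mixed Hodge structures compatible with restriction and boundary maps. The first has weights $\le k+d$, and the second has weights $\ge k+d$.

**Proposition 3.4.** *For $t^\nu\in X$ the restriction $H^*(X,A)\to H^*(\{t^\nu\},A)$ is surjective. Dually, $H^*_{\{t^\nu\}}(X,A)\to H^*(X,A)$ is injective.*

*Proof.* By extension of scalars we may assume $\Bbbk=\mathbb Q$. Let $s\in\mathbb C^*$ act by the rotation $t\mapsto st$ followed by $\nu(s)^{-1}$. This action preserves the $G(\mathcal O)$-orbits. It has weight $j-\langle\alpha,\nu\rangle$ on $t^j\mathfrak g_\alpha$ and weight $j$ on $t^j\mathfrak t$. So the subspace attached to $t^\nu$ is exactly the sum of the weight spaces of weight $\ge0$. Therefore its Plücker line $E'$ has larger weight than any that occurs in the invariant complement $E''$.

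Put $Z=X\cap\mathbb P(E'')$. By Lemma 3.1 we have $H^k(X-Z,A)\cong H^k(\{t^\nu\},A)$, so this group has weights $\le k+d$. Its boundary map to $H^{k+1}_Z(X,A)$, which has weights $>k+d$, must vanish. ∎

The usual parity argument now applies.

**Corollary 3.5.** *Every perverse sheaf on $\mathcal G$ that is supported on finitely many orbits and constructible with respect to them is a direct sum of sheaves $\mathcal V_\lambda$. The category of these sheaves is equivalent to $\mathrm P$.*

*Proof.* By (2.1a) the orbits are simply connected and have no odd cohomology. So the simple objects are the $\mathcal V_\lambda$. Let $i$ be the inclusion of an orbit $\mathcal G_\kappa$. By Propositions 3.2 and 3.4, $i^*\mathcal V_\lambda$ has constant cohomology sheaves, all in degrees of the parity of $\deg\kappa$. By duality the same holds for $i^!\mathcal V_\mu$. Hence $\operatorname{Hom}(i^*\mathcal V_\lambda,i^!\mathcal V_\mu[1])=0$. Induction over the orbits gives $\operatorname{Hom}(\mathcal V_\lambda,\mathcal V_\mu[1])=0$, so all extensions split. Finally, each $\mathcal V_\lambda$ is equivariant, and forgetting equivariance is fully faithful because $G(\mathcal O)$ is connected. ∎

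## 4. The Fiber Functor

The next theorem contains all the remaining geometry.

**Theorem 4.1.** *For $A\in\mathrm P$ there are a natural grading $\mathbb H^*(A)=\bigoplus_{\nu\in\Lambda}\mathbb H_\nu(A)$, with $\mathbb H_\nu\subset\mathbb H^{\deg\nu}$, and a natural operator $e$ of degree $2$ on $\mathbb H^*(A)$, with the following properties.*

*a) The isomorphism (2.7) respects the $\Lambda$-gradings and takes $e\otimes1+1\otimes e$ to $e$.*

*b) The map $e^n:\mathbb H^{-n}(A)\to\mathbb H^n(A)$ is bijective for all $n\ge0$.*

*c) If $\mathbb H_\nu(\mathcal V_\lambda)\ne0$, then $w\nu\le\lambda$ for all $w\in W$. The space $\mathbb H_\lambda(\mathcal V_\lambda)$ is a line killed by $e$. For $\nu\ne\lambda$, the operator $e$ is injective on $\mathbb H_\nu(\mathcal V_\lambda)$.*

To prove it we let the circle $S^1$ act through $\theta$ and use equivariant cohomology [BL, GKM]. Write $H^*_{S^1}(\mathrm{pt})=\Bbbk[u]$. We need two general facts about an equivariant constructible complex $A$ on a variety $Y$ with a $\mathbb C^*$-action.

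- If $H^*(Y,A)$ lives in degrees of one parity, then $H^*_{S^1}(Y,A)$ is free over $\Bbbk[u]$ and reduces modulo $u$ to $H^*(Y,A)$. This follows from the Gysin sequence.
- The kernel and cokernel of $H^*_{S^1}(Y,A)\to H^*_{S^1}(Y^{S^1},A)$ are killed by a power of $u$. This is the localization theorem [GKM, 6.2].

For $A\in\mathrm P$ put
$$M=M(A)=H^*_{S^1}(\mathcal G,A)/(u-1),$$
and let $D_n\subset M$ be the image of the classes of degree $\le n$. By section 3 and the first fact, $D_n/D_{n-1}=\mathbb H^n(A)$. We denote the quotient map by $\sigma_n:D_n\to\mathbb H^n(A)$. By the second fact, restriction to the fixed points gives a decomposition
$$M=\bigoplus_{\nu\in\Lambda}M_\nu,\qquad M_\nu\cong H^*_{S^1}(\{t^\nu\},A)/(u-1). \tag{4.2}$$
We write $M_{>n}$ for the sum of the $M_\nu$ with $\deg\nu>n$, and similarly for other inequalities. Let $c$ be the operator on $M$ that multiplies $M_\nu$ by $\deg\nu$.

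**Lemma 4.3.** *a) $M=D_n\oplus M_{>n}=D_n\oplus M_{<-n}$ for all $n\in\mathbb Z$.*

*b) $cD_n\subset D_{n+2}$.*

*c) If $A=\mathcal V_\lambda$ and $\nu\ne\lambda$, then $M_\nu\cap D_{\deg\nu}=0$.*

*d) There is a map $M(A_1)\otimes M(A_2)\to M(A_1*A_2)$ that respects the filtrations $D$ and the $\Lambda$-gradings, and induces (2.7).*

*Proof.* In a), b) and c) we may take $A=\mathcal V_\lambda$, and we use the notation of section 3.

a) If $n\not\equiv d\pmod 2$, then replacing $n$ by $n-1$ changes none of the spaces. So let $n\equiv d$, and let $Y$ be $Y_n$ or $Z_{-n}$. By Proposition 3.2, $H^*_{S^1}(Y,A)$ is free on generators of degrees $n,n-2,\dots$, and $H^n_{S^1}(X,A)\to H^n_{S^1}(Y,A)$ is bijective. Thus $D_n$ maps isomorphically onto $H^*_{S^1}(Y,A)/(u-1)$. By localization this space is $M/M_{>n}$ in the first case and $M/M_{<-n}$ in the second.

b) By (2.3), $c$ is the cup product with a rational multiple of the equivariant first Chern class of the hyperplane bundle of $\mathbb P(E)$.

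c) We may assume $t^\nu\in X$. Put $n=\deg\nu$, and let $F$ be the equivariant cohomology of $A$ with support in $t^\nu$. By Propositions 3.2 and 3.4, $F$ is free and $F\to H^*_{S^1}(X,A)$ is injective modulo $u$. So the cokernel of this map has no $u$-torsion.

An element of $M_\nu\cap D_n$ is represented by a class $y\in H^n_{S^1}(X,A)$. By localization, the restriction of $y$ to $X-\{t^\nu\}$ is killed by a power of $u$. Thus some $u^jy$ comes from $F$, and hence so does $y$.

It remains to see that $F$ is generated in degrees $>n$. Its generators are dual to the stalk of $A$ at $t^\nu$. If $t^\nu\in\mathcal G_\mu$ with $\mu\ne\lambda$, this stalk lives in degrees $<-\deg\mu\le-n$, by the definition of intersection cohomology. If $t^\nu\in\mathcal G_\lambda$, it lives in degree $-d$, and $-d<-n$ because $\nu<\lambda$.

d) Take the equivariant cross product on (2.6). It is filtered and induces (2.7). The product of elements of $M_\mu$ and $M_\nu$ restricts to zero at every fixed point of $\Omega\times\Omega$ other than $(t^\mu,t^\nu)$. Its component in $M_\kappa(A_1*A_2)$ is its restriction to $m^{-1}(t^\kappa)$. By localization on that fiber, this vanishes unless $\kappa=\mu+\nu$. ∎

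*Proof of Theorem 4.1.* By Lemma 4.3a, applied to $n-1$ and to $n$, both maps in
$$\mathbb H^n(A)\ \xleftarrow{\ \sigma_n\ }\ D_n\cap M_{\ge n}\ \longrightarrow\ M_{\ge n}/M_{>n}=\bigoplus_{\deg\nu=n}M_\nu \tag{4.4}$$
are bijective. For $\deg\nu=n$ let $\mathbb H_\nu(A)$ be the subspace corresponding to $M_\nu$, that is,
$$\mathbb H_\nu(A)=\sigma_n\big(D_n\cap(M_\nu\oplus M_{>n})\big).$$
Using Lemma 4.3b, define $e$ by $e\,\sigma_n(y)=\sigma_{n+2}(cy)$. Part a) now follows from Lemma 4.3d.

For b) we may take $A=\mathcal V_\lambda$ and $n\equiv d\pmod 2$. Let $y\in D_{-n}\cap M_{\ge-n}$ satisfy $e^n\sigma_{-n}(y)=0$. The element
$$z=\prod_{j=0}^{n-1}(c+n-2j)\,y$$
lies in $D_n\cap M_{\ge n}$, and $\sigma_n(z)=e^n\sigma_{-n}(y)=0$. So $z=0$ by (4.4). The product is invertible on $M_{\ge n}$, so $y\in D_{-n}\cap M_{<n}$. This space is zero by the second equality of Lemma 4.3a. Thus $e^n$ is injective, and by Poincaré duality it is bijective.

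The first two assertions of c) follow from (2.2) and (4.2). For the last one put $n=\deg\nu$, and let $y\in D_n\cap(M_\nu\oplus M_{>n})$ satisfy $e\,\sigma_n(y)=0$. Then $(c-n)y$ lies in $M_{>n}$, and also in $D_{n+1}$, which equals $D_n$ by parity. So $(c-n)y=0$, which means that $y\in M_\nu$. If $\nu\ne\lambda$, Lemma 4.3c gives $y=0$. ∎

*Remark 4.5.* By (2.3) and Proposition 3.2, the moment map of our circle action behaves like a self-indexing Morse function. For compact symplectic manifolds with a self-indexing moment map, the hard Lefschetz property was proved by Cho and Kim [CK]. Theorem 4.1b is a singular analogue of their result.

## 5. The dual group

Let $\check G$ be the split reductive group over $\Bbbk$ with weight lattice $\Lambda$, simple roots $\alpha_i^\vee$ and simple coroots $\alpha_i$. Let $\operatorname{Rep}(\check G)$ be the category of its finite dimensional representations.

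**Theorem 5.1.** *The spaces $\mathbb H^*(A)$ carry a natural action of $\check G$, with weight spaces $\mathbb H_\nu(A)$. Together with (2.7), the functor*
$$\mathbb H^*:\mathrm P\longrightarrow\operatorname{Rep}(\check G)$$
*is an equivalence of monoidal categories. It takes $\mathcal V_\lambda$ to the irreducible representation $V_\lambda$ of highest weight $\lambda$. There is a unique commutativity constraint on $\mathrm P$ for which it is an equivalence of symmetric tensor categories.*

By a *derivation* we mean a natural endomorphism $x$ of the functor $\mathbb H^*$ that acts on $\mathbb H^*(A_1*A_2)$ as $x\otimes1+1\otimes x$. Derivations form a Lie algebra. We say that $x$ has *weight* $\gamma\in\Lambda$ if $x\mathbb H_\nu\subset\mathbb H_{\nu+\gamma}$ for all $\nu$. By Theorem 4.1a, $e$ is a derivation, and the weight components of a derivation are derivations. Every additive map $\chi:\Lambda\to\Bbbk$ gives a derivation, acting on $\mathbb H_\nu$ by $\chi(\nu)$. In particular we have the derivations $\alpha_i$ and $h=2\rho$, and $h$ multiplies $\mathbb H^n$ by $n$.

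By Theorem 4.1b there is a unique operator $f$ on each $\mathbb H^*(A)$ such that $(e,h,f)$ is an $\mathfrak{sl}_2$-triple. It is natural, since a linear map that commutes with $e$ and $h$ commutes with $f$. It is a derivation by uniqueness. We will show that the weight components of $e$ and $f$ are Chevalley generators.

Let $v_\lambda$ span $\mathbb H_\lambda(\mathcal V_\lambda)$. The proof of the following lemma uses Chevalley's device of replacing a subspace by its top exterior power.

**Lemma 5.2.** *Let $x$ be a derivation of weight $\gamma$, with $\deg\gamma\le0$. If $xv_\lambda=0$ for all $\lambda$, then $x=0$. In particular $x=0$ unless $\gamma\le0$.*

*Proof.* By Corollary 3.5 and Theorem 4.1c, for every object of $\mathrm P$, each weight vector killed by $e$ is killed by $x$.

Let $w_1,w_2,\dots$ be a basis of $\mathbb H^*(A)$ made of weight vectors, listed in non-increasing order of degree. Since $e$ raises degrees, it kills the weight vector
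$$w_1\wedge\dots\wedge w_j\ \in\ \mathbb H^*(A)^{\otimes j}=\mathbb H^*(A*\dots*A).$$
Here the wedge is the ordinary antisymmetrization in a tensor power of a vector space, so no commutativity constraint on $\mathrm P$ is involved. Therefore $x$ kills this vector too. This means that $x$ preserves the span of $w_1,\dots,w_j$ and has trace zero on it. As this holds for all $j$, the vector $xw_j$ lies in the span of $w_1,\dots,w_{j-1}$.

Any non-zero weight vector $w$ can be placed first among the basis vectors of its degree. So $xw$ is a sum of vectors of degree larger than that of $w$. Since $\deg\gamma\le0$, we get $xw=0$.

For the last assertion, $xv_\lambda\ne0$ implies $\lambda+\gamma\le\lambda$ by Theorem 4.1c. ∎

Let $e_i$ be the component of $e$ of weight $\alpha_i^\vee$.

**Proposition 5.3.** *We have $e=\sum_ie_i$, and there are derivations $f_i$ of weight $-\alpha_i^\vee$ such that*
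$$[e_i,f_j]=\delta_{ij}\,\alpha_i . \tag{5.4}$$

*Proof.* The only $\gamma\le0$ of degree $-2$ are the $-\alpha_i^\vee$. So Lemma 5.2 gives $f=\sum_i f_i'$, with $f_i'$ of weight $-\alpha_i^\vee$. For $i\ne j$ it also gives $[e_i,f_j']=0$, because $\alpha_i^\vee-\alpha_j^\vee$ has degree $0$ and is not $\le0$.

The derivation $[e_i,f_i']$ has weight $0$, so it multiplies $v_\lambda$ by a scalar $\chi_i(\lambda)$. The vector $v_\lambda\otimes v_\mu$ has weight $\lambda+\mu$ and is killed by $e$. By Theorem 4.1c it belongs to the summands $\mathcal V_{\lambda+\mu}$ of $\mathcal V_\lambda*\mathcal V_\mu$. Hence $\chi_i(\lambda+\mu)=\chi_i(\lambda)+\chi_i(\mu)$. So $\chi_i$ extends to an additive map on $\Lambda$, and Lemma 5.2, applied to the difference, shows that $[e_i,f_i']=\chi_i$.

Suppose that $\lambda$ is dominant and $\langle\alpha_i,\lambda\rangle=0$. The simple reflection $s_i$ exchanges $\lambda+\alpha_i^\vee$ and $\lambda-\alpha_i^\vee$, so by Theorem 4.1c neither is a weight of $\mathbb H^*(\mathcal V_\lambda)$. Thus $e_i$ and $f_i'$ kill $v_\lambda$, and $\chi_i(\lambda)=0$. Such $\lambda$ span the kernel of $\alpha_i$ in $\Lambda\otimes\mathbb Q$, so $\chi_i=b_i\alpha_i$ for some $b_i\in\Bbbk$. The weight zero part of $[e,f]=h$ reads $\sum_i b_i\alpha_i=2\rho$. Therefore the $b_i$ are positive integers, and $f_i=f_i'/b_i$ satisfies (5.4).

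Finally, $[\sum_ie_i,f]=h=[e,f]$. By $\mathfrak{sl}_2$-theory, $\operatorname{ad}f$ is injective on operators of degree $2$. Hence $e=\sum_ie_i$. ∎

*Proof of Theorem 5.1.* We use the following classical facts [Bo, ch. VIII], [Mi, ch. 22]. A representation of $\check G$ is the same as a finite dimensional $\Lambda$-graded space with operators $e_i,f_i$ of weights $\pm\alpha_i^\vee$ that satisfy (5.4) and the Serre relations. These operators act on tensor products by the Leibniz rule. The category $\operatorname{Rep}(\check G)$ is semisimple, its simple objects are the $V_\lambda$ with $\lambda$ dominant, and $\operatorname{End}(V_\lambda)=\Bbbk$.

In finite dimension the Serre relations follow from (5.4). Indeed, for $i\neq j$ the operator $e_j$ is a lowest weight vector of weight $\langle\alpha_i,\alpha_j^\vee\rangle$ for the adjoint action of the triple $(e_i,\alpha_i,f_i)$. So it is killed by $(\operatorname{ad}e_i)^{1-\langle\alpha_i,\alpha_j^\vee\rangle}$. The argument for $f_j$ is the same.

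Thus Proposition 5.3 lifts $\mathbb H^*$ to a monoidal functor $\mathrm P\to\operatorname{Rep}(\check G)$. A highest weight vector of $\mathbb H^*(\mathcal V_\lambda)$ is killed by $e=\sum_ie_i$, so by Theorem 4.1c it is a multiple of $v_\lambda$. Hence $\mathbb H^*(\mathcal V_\lambda)\cong V_\lambda$. Both categories are semisimple, the functor is bijective on isomorphism classes of simple objects, and all these objects have endomorphism ring $\Bbbk$. So the functor is an equivalence.

In particular, the flip $v\otimes w\mapsto w\otimes v$ comes from a unique isomorphism $A_1*A_2\to A_2*A_1$. These isomorphisms satisfy the axioms of a commutativity constraint because the flip does. ∎

*Remark 5.5.* It follows that $\mathrm P$ is rigid, that $\mathbb H^*$ is a fiber functor on it, and that the group of tensor automorphisms of $\mathbb H^*$ is $\check G$. These are Propositions 5.1 and 5.2 of [MV1].

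## 6. Appendix

In this appendix we check that our commutativity constraint and our weight spaces are the customary ones.

We recall Drinfeld's construction from [MV1, §§3–4]. Over $(x_1,x_2)\in\mathbb A^2$ one considers a $G$-torsor $\mathcal F_1$ on $\mathbb A^1$, trivialized away from $x_1$, together with a modification of $\mathcal F_1$ at $x_2$. This family carries a complex built from $A_1$ and $A_2$. Up to shift, its fiber is $(G(\mathcal K)\times_{G(\mathcal O)}\mathcal G,\tilde A)$ on the diagonal and $(\mathcal G\times\mathcal G,A_1\boxtimes A_2)$ off it. The cohomology of the fibers forms a constant sheaf, and this gives the *fusion isomorphism* $\mathbb H^*(A_1)\otimes\mathbb H^*(A_2)\cong\mathbb H^*(A_1*A_2)$. Drinfeld's constraint extends the exchange of the two factors across the diagonal. Under the fusion isomorphism it therefore becomes the flip with the Koszul sign.

**Proposition 6.1.** *The fusion isomorphism equals (2.7). Hence on $\mathcal V_\lambda*\mathcal V_\mu$ the constraint of Theorem 5.1 is $(-1)^{\deg\lambda\deg\mu}$ times Drinfeld's.*

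This sign is the standard correction, made in [MV2, §6].

*Proof.* By (2.1c) we can write $\mathcal F_1$ as the trivial torsor, with its trivialization away from $x_1$ given by $\gamma(t-x_1)$ for a unique $\gamma\in\Omega$. This identifies the whole family with $\Omega\times\mathcal G\times\mathbb A^2$, and the complex with the pullback of $A_1\boxtimes A_2$. Over $(0,0)$ this identification is (2.6).

Over $(0,1)$ it differs from the identification with $\mathcal G\times\mathcal G$ by the map $(\gamma,x)\mapsto(\gamma,\gamma(1+t)x)$. Here $\gamma(1+t)\in G(\mathcal O)$ is the Taylor series of $\gamma$ at $1$, and the map acts on the complex through the equivariance of $A_2$. Since $\gamma(1)=1$, the elements $\gamma(1+st)$, $0\le s\le1$, give a homotopy from the identity to this automorphism of the space and the complex. So it acts trivially on cohomology. ∎

**Proposition 6.2.** *For $A\in\mathrm P$, the group $H^k_c(S_\nu,A)$ vanishes for $k\ne\deg\nu$ and is naturally isomorphic to $\mathbb H_\nu(A)$ for $k=\deg\nu$. The $\nu$-weight space of $V_\lambda$ has a basis indexed by the irreducible components of $S_\nu\cap\mathcal G_\lambda$.*

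*Proof.* We may take $A=\mathcal V_\lambda$, and we use the notation of section 3. By (2.1b), a point of $X$ lies in $S_\nu$ exactly when its highest component is $t^\nu$. So the sets $S_\nu\cap X$ with $\deg\nu=n$ are the fibers of the projection $Y_n-Y_{n-2}\to\mathbb P(E_n)$. This map has finite image, so its fibers are open and closed. By Proposition 3.2, the group $H^*_c(Y_n-Y_{n-2},A)$ is concentrated in degree $n$, where it equals $H^n(Y_n,A)=\mathbb H^n(A)$.

A class in the summand $H^n_c(S_\nu,A)$ lifts uniquely to an equivariant class. Extension by zero gives an element of $H^n_{S^1}(Y_n,A)=H^n_{S^1}(X,A)$ that vanishes at every other fixed point of $Y_n$. Its image in $M$ thus lies in $D_n\cap(M_\nu\oplus M_{>n})$. So $H^n_c(S_\nu,A)\subset\mathbb H_\nu(A)$. Both families of subspaces decompose $\mathbb H^n(A)$, so equality holds.

The linear form in the proof of Lemma 2.4 cuts $Y_{n-2}$ out of $Y_n$. Hence, for $|n|\le d$, the variety $Y_n$ is cut out of $X=Y_d$ by $(d-n)/2$ equations. With Lemma 2.4 this shows that $Y_n$ has pure dimension $(d+n)/2$, and so does its open subset $S_\nu\cap\mathcal G_\lambda$. On a smaller orbit $\mathcal G_\mu$ the complex $A$ lives in degrees $\le-\deg\mu-2$, by parity. So these orbits contribute to $H^*_c(S_\nu,A)$ only in degrees $\le n-2$. Therefore
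$$\mathbb H_\nu(\mathcal V_\lambda)=H_c^{d+n}(S_\nu\cap\mathcal G_\lambda,\Bbbk),$$
and this top cohomology group has the stated basis. ∎
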